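\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\LN}{\mathbb{L}^{N+1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\gM}{\nabla_{\!M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the sharp gradient estimate]
{A short proof of the sharp gradient estimate and of $W^{2,q}$ regularity
for spacelike graphs of prescribed mean curvature}
\author{Claude}
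\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
-\dv\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)=\rho\quad\text{in }\RN,\qquad N\ge3.
\]
Bonheure and Iacopetti proved a sharp gradient estimate for its classical solutions in terms of the $L^q$ norm of $\rho$, $q>N$, and the $W^{2,q}_\loc$ regularity of the minimizer of the Born-Infeld energy. We derive both theorems from one mean value inequality, obtained by applying the divergence theorem to an explicit vector field. Neither the coarea formula nor a Moser or De Giorgi iteration is needed to bound the gradient. The same proof gives the regularity when $\rho\in L^q$ is weakened to $\rho\in L^q_\loc$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\LN$ be the Lorentz-Minkowski space, that is, $\R^{N+1}$ with the product
\[
(\mathbf x,\mathbf y):=x_1y_1+\dots+x_Ny_N-x_{N+1}y_{N+1}.
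\]
This product induces a Riemannian metric on the graph of $u\in C^1(\RN)$ exactly when $|\nabla u|<1$ everywhere. Such functions are called \emph{strictly spacelike}. The graph has mean curvature $\rho$ if
\begin{equation}\label{eq:pmc}
-\dv\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)=\rho\quad\text{in }\RN.
\end{equation}
The same equation governs the electrostatic potential of a charge density $\rho$ in the theory of Born and Infeld \cite{BoI}. It is uniformly elliptic only where $|\nabla u|$ stays away from $1$, so its regularity theory rests on gradient estimates.

Bounded data were treated by Bartnik and Simon \cite{BS} in bounded domains, and by Bonheure, d'Avenia and Pomponio \cite{BDP} in $\RN$. Bonheure and Iacopetti \cite{BI19} handled small data in $L^q$ with $q>2N$, and conjectured that $\rho\in L^q_\loc$ with $q>N$ is enough for $C^{1,\alpha}_\loc$ regularity. Haarala \cite{Haa} proved this for $\rho\in L^q(\RN)$. In \cite{BI23}, Bonheure and Iacopetti established a gradient estimate valid for all $q>N$, together with $W^{2,q}_\loc$ regularity. Rougher data are studied in \cite{BIMM} and in the recent work of De Filippis and Mingione \cite{DM}. The latter excludes light segments for data in $L^{N-1}_\loc$, and proves uniform spacelikeness for data in the Lorentz space $L(N,1)(\RN)$. We do not recover these endpoint results. Our aim is to give short proofs of the two main theorems of \cite{BI23}.

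The following notation is used throughout:
\begin{itemize}
\item $\nabla$, $D^2$ and $|\cdot|$ are the Euclidean gradient, Hessian and norm; $B_R(x_0)$ is a Euclidean ball, $B_R:=B_R(0)$, and $\omega_N$ is the volume of $B_1$;
\item $|\cdot|_{q,E}$ is the norm of $L^q(E)$, and $|\cdot|_q:=|\cdot|_{q,\RN}$;
\item $2^*:=\frac{2N}{N-2}$, $2_*:=\frac{2N}{N+2}$ and $\gamma:=\frac1{2N}$;
\item for a strictly spacelike $u$, we set $v:=\sqrt{1-|\nabla u|^2}$ and
\[
K_R(x_0):=\{x\in\RN;\ |x-x_0|^2-(u(x)-u(x_0))^2<R^2\}.
\]
\end{itemize}

The first statement is \cite[Theorem 1.1]{BI23}, with explicit values for its two dimensional constants.

\begin{theorem}\label{th:main}
Let $N\ge3$, $q>N$, $\rho\in C^1(\RN)$, and let $u\in C^3(\RN)$ be a strictly spacelike solution of \eqref{eq:pmc}. Let $x_0\in\RN$ and $R>0$ be such that $K_R(x_0)$ is bounded. Put $\beta:=\frac{2N}q$, $k:=|\rho|_{q,K_R(x_0)}$ and
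\[
G(s):=\omega_N^{1/q}+\frac{3\,\omega_N^{-1/q}k^2}{2q(2-\beta)}\,s^{2-\beta}
+\frac{k}{2q(1-\frac\beta2)}\,s^{1-\frac\beta2}.
\]
Then, with $\gamma=\frac1{2N}$ and $c=\frac1{128N^3}$,
\begin{equation}\label{eq:main}
\begin{split}
\omega_Nv^\gamma(x_0)\ge{}&R^{-N}\int_{K_R(x_0)}v^{\gamma+1}\,dx
+cR^{2-N}\int_{K_{R/2}(x_0)}v^{\gamma-1}\big(|D^2u|^2+|\nabla v|^2\big)\,dx\\
&-\frac32k^2\int_0^Rs^{1-\beta}G(s)^{q-2}\,ds-\frac12k\int_0^Rs^{-\frac\beta2}G(s)^{q-1}\,ds.
\end{split}
\end{equation}
\end{theorem}

The last two terms of \eqref{eq:main} do not become small with $v$. For large data they can exceed the positive terms, and then \eqref{eq:main} gives no lower bound for $v(x_0)$. We show that on small scales they can be removed, at the price of a multiplicative constant.

\begin{theorem}\label{th:hom}
There exist $\varepsilon,C>0$, depending only on $N$ and $q$, with the following property. Under the assumptions of Theorem \ref{th:main}, if $R^{1-N/q}|\rho|_{q,K_R(x_0)}\le\varepsilon$, then
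\begin{equation}\label{eq:hom}
R^{-N}\int_{K_R(x_0)}v^{\gamma+1}\,dx\le C\,v^\gamma(x_0).
\end{equation}
\end{theorem}

Since $q>N$, the smallness condition can always be met by decreasing $R$. To state the consequence for the Born-Infeld model, let $D^{1,2}(\RN)$ be the completion of $C_c^\infty(\RN)$ under $\varphi\mapsto|\nabla\varphi|_2$, and let
\[
\X:=D^{1,2}(\RN)\cap\{u\in C^{0,1}(\RN);\ |\nabla u|_\infty\le1\}.
\]
For $\rho\in L^m(\RN)$ with $m\in[1,2_*]$, the energy
\[
I_\rho(u):=\int_\RN\Big(1-\sqrt{1-|\nabla u|^2}\Big)\,dx-\int_\RN\rho u\,dx
\]
has a unique minimizer $u_\rho$ in $\X$, see \cite[Proposition 2.3]{BDP}.

\begin{definition}
A function $u\in\X$ is a \emph{weak solution} of \eqref{eq:pmc} if
\begin{equation}\label{eq:weak}
\int_\RN\frac{\nabla u\cdot\nabla\varphi}{\sqrt{1-|\nabla u|^2}}\,dx=\int_\RN\rho\varphi\,dx
\qquad\text{for every }\varphi\in\X.
\end{equation}
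\end{definition}

\begin{theorem}\label{th:reg}
Let $N\ge3$, $q>N$, $m\in[1,2_*]$ and $\rho\in L^q_\loc(\RN)\cap L^m(\RN)$. Then $u_\rho$ belongs to $W^{2,q}_\loc(\RN)$, hence to $C^{1,1-N/q}_\loc(\RN)$, and it is a strictly spacelike weak solution of \eqref{eq:pmc}. If $\rho\in L^q(\RN)$, then moreover $|\nabla u_\rho|_\infty<1$.
\end{theorem}

For $\rho\in L^q(\RN)$ this is \cite[Theorem 1.4 and Corollary 1.5]{BI23}. The case $\rho\in L^q_\loc(\RN)$ is left open there. Here it costs nothing more, because \eqref{eq:hom} is local.

Let us compare the arguments. In \cite{BI23}, Theorem \ref{th:main} is derived from a differential monotonicity formula. Its error terms are estimated separately, two of them through further uses of the coarea formula, and the result is then integrated in the radius. The regularity theorem requires three more estimates: a gradient bound near infinity, a global $L^q$ bound for a truncation of $1/v$, and a Moser iteration for $1/v$. The last two come from \cite{Haa}. The gradient bound for $L(N,1)$ data in \cite{DM} combines monotonicity formulas with a De Giorgi type iteration.

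We use instead one inequality, Proposition \ref{pr:mean}, whose kernel depends on an exponent $\delta\in(0,N]$. The choice $\delta=N$ gives Theorem \ref{th:main}. With the choice $\delta=1-N/q$, the positive terms of the inequality control a Euclidean Dirichlet integral. One application of the Sobolev inequality in $\RN$ then absorbs all the terms containing $\rho$. This gives Theorem \ref{th:hom}, which replaces the three estimates above.

Several ingredients are borrowed. That a small power of $v$ is almost superharmonic, and should be averaged over the sets $K_R$, is the idea of \cite[Lemma 2.1]{BS}; the use of the Lorentz distance goes back to \cite{CY}. We express the superharmonicity through the first Newton tensor, a classical device \cite{Re}. Integrating against a truncated fundamental solution is Green's method, and for $\delta=N$ our kernel is a multiple of the one that appears in \cite{BI23} after the integration in the radius. The Euclidean Sobolev inequality is applied to powers of $v$ within the iterations of \cite{BS,Haa}. The comparison with $G$ at the end of Section \ref{sec:main} is the argument of \cite[Lemma 3.1]{BI23}, and the energy bound and approximation scheme of Section \ref{sec:reg} also follow \cite{BI23}. We prove these steps in full. The proofs of Theorems \ref{th:main} and \ref{th:hom} quote only textbook facts. That of Theorem \ref{th:reg} also uses, as \cite{BI23} does, the solvability for smooth data and linear elliptic estimates.

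The paper is organized as follows. Section \ref{sec:geo} collects the geometric identities. Section \ref{sec:main} contains the mean value inequality and the proof of Theorem \ref{th:main}. Theorems \ref{th:hom} and \ref{th:reg} are proved in Sections \ref{sec:hom} and \ref{sec:reg}.

\section{Preliminaries on spacelike graphs in $\LN$}\label{sec:geo}

In Sections \ref{sec:geo}--\ref{sec:hom}, $u$ and $\rho$ are as in Theorem \ref{th:main}. After a translation we assume that $x_0=0$ and $u(0)=0$, and we write $K_R:=K_R(0)$.

Let $M$ be the graph of $u$, identified with $\RN$ through $\bX(x):=(x,u(x))$. Its metric is $g_{ij}=\delta_{ij}-u_iu_j$, with inverse $g^{ij}=\delta_{ij}+v^{-2}u_iu_j$, and its area element is $dA=v\,dx$. We denote by $\|\cdot\|$, $\gM$, $\dv_M$, $\Delta_M$ the norm and the differential operators of $g$.

The vector $\bnu:=(\nabla u,1)/v$ is normal to $M$, and $(\bnu,\bnu)=-1$. The shape operator $S:=-d\bnu$ is self-adjoint, with $(S\bX_i,\bX_j)=-u_{ij}/v$. Thus \eqref{eq:pmc} says that $\tr S=\rho$. The Gauss formula and the traced Codazzi equation read
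\begin{equation}\label{eq:GC}
\gM^2\bX=-(S\,\cdot,\cdot)\,\bnu,\qquad \dv_M(S-\rho\,\mathrm{Id})=0.
\end{equation}
The last components of $\bX$ and $\bnu$ are $u$ and $1/v$. Hence $\gM^2u=-S/v$ and $\gM(1/v)=-S\,\gM u$. In terms of the tangent field $V:=v\,\gM u$, we get
\begin{equation}\label{eq:V}
\|V\|=|\nabla u|<1,\qquad \gM v=v\,SV,\qquad (\gM V)\xi=(SV,\xi)V-S\xi
\end{equation}
for every tangent vector $\xi$. Since $(g^{ij})\ge\mathrm{Id}$, we have $|\nabla w|\le\|\gM w\|$ for every function $w$, and
\begin{equation}\label{eq:compare}
|D^2u|\le v\|S\|,\qquad|\nabla v|\le\|\gM v\|\le v\|S\|.
\end{equation}

Finally, let $l:=\sqrt{|x|^2-u^2}=(\bX,\bX)^{1/2}$ be the Lorentz distance from the origin, so that $K_R=\{l<R\}$, and let $p:=(\bX,\bnu)$. The gradient of $l^2/2$ is the tangential part $\bX+p\bnu$ of $\bX$. Together with \eqref{eq:GC}, this gives
\begin{equation}\label{eq:l}
\|\gM l\|^2=1+l^{-2}p^2,\qquad\Delta_M(l^2/2)=N-\rho p.
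\end{equation}
As $|\nabla u|$ stays away from $1$ on each ball, $l$ is comparable to $|x|$ on bounded sets. We use this fact only to see that certain integrals are finite.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We first record the almost superharmonicity of $v^\gamma$, in a form whose right-hand side contains no derivative of $\rho$.

\begin{lemma}\label{lem:super}
The $C^1$ vector field $Y:=\gM v^\gamma-\gamma\rho\,v^\gamma V$ satisfies
\[
\dv_MY\le v^\gamma\Big(\rho^2-\frac{\gamma^2}2\|S\|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $T:=S-\rho\,\mathrm{Id}$. By \eqref{eq:V}, $Y=\gamma v^\gamma\,TV$. Since $T$ is divergence free and $\tr(TS)=\|S\|^2-\rho^2$, we also get from \eqref{eq:V} that
\begin{equation}\label{eq:divY}
\dv_MY=\gamma v^\gamma\big[(1+\gamma)(SV,TV)-\|S\|^2+\rho^2\big].
\end{equation}
If $\lambda$ is an eigenvalue of $S$, the Cauchy-Schwarz inequality for the other $N-1$ eigenvalues gives $(\rho-\lambda)^2\le(N-1)(\|S\|^2-\lambda^2)$, that is,
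\[
N\lambda(\lambda-\rho)\le(N-1)\|S\|^2-(N-2)\rho\lambda-\rho^2.
\]
As $\|V\|\le1$ and $\frac1N=2\gamma$, it follows that $(SV,TV)\le(1-2\gamma)\|S\|^2+|\rho|\|S\|$. We insert this in \eqref{eq:divY} and use $(1+\gamma)(1-2\gamma)\le1-\gamma$ and Young's inequality:
\[
v^{-\gamma}\dv_MY\le-\gamma^2\|S\|^2+\gamma(1+\gamma)|\rho|\|S\|+\gamma\rho^2
\le-\frac{\gamma^2}2\|S\|^2+\Big(\frac{(1+\gamma)^2}2+\gamma\Big)\rho^2.
\]
The last coefficient is less than $1$, because $\gamma\le\frac16$.
\end{proof}

From now on we write
\[
d\mu:=v^\gamma\,dA=v^{\gamma+1}\,dx.
\]

\begin{proposition}[Mean value inequality]\label{pr:mean}
Let $K_R$ be bounded, let $0<\delta\le N$, and define on $\overline{K_R}\setminus\{0\}$
\[
\eta:=1-(l/R)^\delta,\qquad\Phi:=\int_l^Rs^{1-N}\big(1-(s/R)^\delta\big)\,ds.
\]
Then
\begin{multline}\label{eq:mean}
\int_{K_R}\Big[\delta R^{-\delta}l^{\delta-N}+\frac\delta2\,l^{-N-2}p^2+\frac{\gamma^2}2\Phi\|S\|^2\Big]d\mu\\
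\le N\omega_Nv^\gamma(0)+\int_{K_R}\Big[\big(\Phi+\delta^{-1}\eta^2l^{2-N}\big)\rho^2+\gamma\eta\,l^{1-N}|\rho|\Big]d\mu.
\end{multline}
\end{proposition}

\begin{proof}
We apply the divergence theorem to $Z:=v^\gamma\,\gM\Phi-\Phi Y$. By the definition of $Y$,
\[
\dv_MZ=v^\gamma\big[\Delta_M\Phi+\gamma\rho\,(V,\gM\Phi)\big]-\Phi\dv_MY.
\]
From $\gM\Phi=-\eta\,l^{-N}\gM(l^2/2)$ and \eqref{eq:l} we find $\|\gM\Phi\|\le\eta\,l^{-N}(l+|p|)$ and
\begin{align*}
\Delta_M\Phi&=-\eta\,l^{-N}(N-\rho p)+\big[N\eta+\delta(1-\eta)\big]l^{-N}(1+l^{-2}p^2)\\
&\ge\delta R^{-\delta}l^{\delta-N}+\delta\,l^{-N-2}p^2-\eta\,l^{-N}|\rho p|,
\end{align*}
where we used $N\eta+\delta(1-\eta)\ge\delta$. Lemma \ref{lem:super} now gives
\begin{multline}\label{eq:divZ}
v^{-\gamma}\dv_MZ\ge\delta R^{-\delta}l^{\delta-N}+\delta\,l^{-N-2}p^2+\frac{\gamma^2}2\Phi\|S\|^2\\
-\Phi\rho^2-\gamma\eta\,l^{1-N}|\rho|-(1+\gamma)\eta\,l^{-N}|\rho p|.
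\end{multline}
Since $(1+\gamma)^2\le2$, the last term is estimated by
\begin{equation}\label{eq:young}
(1+\gamma)\eta\,l^{-N}|\rho p|\le\frac\delta2\,l^{-N-2}p^2+\delta^{-1}\eta^2l^{2-N}\rho^2.
\end{equation}

It remains to compute the flux of $Z$. The boundary $\partial K_R$ is a regular level set of $l$ by \eqref{eq:l}, and $Z$ vanishes on it. Near the origin, take linear coordinates $y$ in which $g(0)$ is the identity. Then $g=\mathrm{Id}+O(|y|)$, $l^2=|y|^2+O(|y|^3)$, $\gM(l^2/2)=y+O(|y|^2)$ and $\Phi=O(|y|^{2-N})$. Hence
\[
Z=-v^\gamma(0)\,|y|^{-N}y+o(|y|^{1-N}),\qquad\text{so that}\qquad
\lim_{\tau\to0^+}\int_{K_R\cap\{|y|>\tau\}}\dv_MZ\,dA=N\omega_Nv^\gamma(0).
\]
The integrand on the right of \eqref{eq:mean} is $O(|x|^{1-N})$, hence integrable. So \eqref{eq:mean} follows from \eqref{eq:divZ} and \eqref{eq:young} by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
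For $t\in(0,R]$ let $\psi(t):=t^{-N}\mu(K_t)$. This function is bounded, because $l$ is comparable to $|x|$ on $K_R$. We apply Proposition \ref{pr:mean} with radius $t$ and $\delta=N$. In this case $\eta\,l^{-N}=N\int_l^ts^{-N-1}ds$, and since $0\le\eta\le1$,
\[
\Phi+N^{-1}\eta^2l^{2-N}\le2\int_l^ts^{1-N}ds,\qquad
\gamma\eta\,l^{1-N}\le\frac12\int_l^ts^{-N}ds.
\]
By Fubini's theorem, the last integral in \eqref{eq:mean} is therefore at most
\[
\int_0^t\Big(2s^{1-N}\int_{K_s}\rho^2\,d\mu+\frac12s^{-N}\int_{K_s}|\rho|\,d\mu\Big)ds.
\]
As $d\mu\le dx$, H\"older's inequality gives $\int_{K_s}|\rho|^jd\mu\le k^j(s^N\psi(s))^{1-j/q}$ for $j=1,2$. Dividing \eqref{eq:mean} by $N$, and using $\frac2N\le\frac32$ and $\frac1{2N}\le\frac12$, we obtain
\begin{equation}\label{eq:psi}
\psi(t)+\frac{\gamma^2}{2N}\int_{K_t}\Phi\|S\|^2d\mu\le\omega_Nv^\gamma(0)+E(t),
\end{equation}
where
\[
E(t):=\int_0^t\Big(\frac32k^2s^{1-\beta}\psi(s)^{\frac{q-2}q}+\frac12ks^{-\frac\beta2}\psi(s)^{\frac{q-1}q}\Big)ds.
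\]
The function $h:=\omega_N+E$ is absolutely continuous, as $\beta<2$. It satisfies $h\ge\omega_N$, and $h\ge\psi$ by \eqref{eq:psi}. Thus, for almost every $t$,
\[
(h^{1/q})'(t)\le\frac1q\Big(\frac32k^2\omega_N^{-1/q}t^{1-\beta}+\frac12kt^{-\frac\beta2}\Big)=G'(t).
\]
Since $h(0)^{1/q}=G(0)$, we conclude that $\psi\le h\le G^q$. Hence $E(R)$ is at most the sum of the two terms subtracted in \eqref{eq:main}.

Now take $t=R$ in \eqref{eq:psi}. On $K_{R/2}$ we have
\[
\Phi\ge R^{1-N}\int_{R/2}^R\Big(1-\frac sR\Big)ds=\frac{R^{2-N}}8,\qquad
\|S\|^2d\mu\ge\frac12v^{\gamma-1}\big(|D^2u|^2+|\nabla v|^2\big)dx,
\]
the second inequality by \eqref{eq:compare}. This proves \eqref{eq:main} with $c=\frac{\gamma^2}{32N}=\frac1{128N^3}$.
\end{proof}

\section{A gradient estimate without error terms}\label{sec:hom}

In this section we keep the terms in $p^2$ and $\|S\|^2$ on the left of \eqref{eq:mean}, and use them to absorb the integral on the right. The letter $C$ denotes constants depending only on $N$ and $q$.

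\begin{proof}[Proof of Theorem \ref{th:hom}]
Replacing $u$ and $\rho$ by $R^{-1}u(Rx)$ and $R\rho(Rx)$, we may assume that $R=1$ and $|\rho|_{q,K_1}\le\varepsilon$. We apply Proposition \ref{pr:mean} with $\delta:=1-N/q\in(0,1)$.

As functions of $l$, both $\eta^2l^{2-N}$ and $\Phi$ vanish at $l=1$, and the ratio of their derivatives is $2\delta(1-\eta)+(N-2)\eta\in[\delta,N]$. Hence $\delta\Phi\le\eta^2l^{2-N}\le N\Phi$. By Young's inequality,
\[
\gamma\eta\,l^{1-N}|\rho|\le\frac\delta2\,l^{\delta-N}+\frac1{2\delta}\,\eta^2l^{2-N-\delta}\rho^2.
\]
Using these bounds, \eqref{eq:l} and $l\le1$ in \eqref{eq:mean}, we get
\begin{equation}\label{eq:J}
J:=\int_{K_1}l^{\delta-N}\big(\|\gM l\|^2+\eta^2l^2\|S\|^2\big)d\mu
\le Cv^\gamma(0)+C\int_{K_1}\eta^2l^{2-N-\delta}\rho^2\,d\mu.
\end{equation}
In particular $J<\infty$, since $\delta<2$. Define
\[
\zeta:=v^{\frac{\gamma+1}2}\,\eta\,l^{\frac{2-N+\delta}2}\ \text{ in }K_1\setminus\{0\},\qquad
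\zeta:=0\ \text{ outside }K_1.
\]
This function has compact support and is locally Lipschitz away from the origin. By \eqref{eq:compare}, in $K_1\setminus\{0\}$,
\[
|\nabla\zeta|\le\|\gM\zeta\|\le v^{\frac{\gamma+1}2}\,l^{\frac{\delta-N}2}\big(\eta\,l\|S\|+N\|\gM l\|\big).
\]
Thus $|\nabla\zeta|_2^2\le CJ$. Also $|\zeta/l|_2^2\le J$, because $\|\gM l\|\ge1$. Being absolutely continuous on the lines that miss the origin, $\zeta$ belongs to $W^{1,2}(\RN)$, and the Sobolev inequality gives $|\zeta|_{2^*}^2\le CJ$.

Our choice of $\delta$ means that $\frac2q+\delta+\frac{2-2\delta}{2^*}=1$. So, by H\"older's inequality,
\[
\int_{K_1}\eta^2l^{2-N-\delta}\rho^2\,d\mu
=\int_{K_1}\rho^2\Big(\frac\zeta l\Big)^{2\delta}\zeta^{2-2\delta}\,dx
\le|\rho|_{q,K_1}^2\,|\zeta/l|_2^{2\delta}\,|\zeta|_{2^*}^{2-2\delta}\le C\varepsilon^2J.
\]
If $\varepsilon=\varepsilon(N,q)$ is small enough, \eqref{eq:J} yields $J\le Cv^\gamma(0)$. Since $\mu(K_1)\le J$, this proves \eqref{eq:hom}.
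\end{proof}

\section{$W^{2,q}_\loc$ regularity for the Born-Infeld equation}\label{sec:reg}

We use the following known results.
\begin{itemize}
\item[(a)] If $\rho\in C_c^\infty(\RN)$, then $u_\rho$ is a smooth, strictly spacelike weak solution of \eqref{eq:pmc} \cite[Theorem 1.5 and Remark 3.4]{BDP}.
\item[(b)] If $\rho\in L^m(\RN)$ with $m\in[1,2_*]$, then by convexity every weak solution equals $u_\rho$ \cite[Proposition 2.6]{BDP}.
\item[(c)] Let $q>N$, let $B'\Subset B$ be balls, and let $a$ be a measurable field of symmetric matrices with $\mathrm{Id}\le a\le L\,\mathrm{Id}$ in $B$. If $w\in W^{1,2}(B)$ and $\dv(a\nabla w)=\dv F$, then
\[
\|w\|_{C^{0,\alpha}(B')}\le C\big(|w|_{2,B}+|F|_{q,B}\big),
\]
where $\alpha>0$ and $C$ depend only on $N,q,L,B,B'$ \cite[Theorem 8.24]{GT}. If $a$ is H\"older continuous, then every $w\in W^{2,q}(B)$ satisfies
\[
\|w\|_{W^{2,q}(B')}\le C\big(|w|_{q,B}+|\tr(aD^2w)|_{q,B}\big),
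\]
where $C$ depends also on the H\"older exponent and norm of $a$ \cite[Theorem 9.11]{GT}.
\end{itemize}

Every $\varphi\in\X$ is $1$-Lipschitz and lies in $L^{2^*}(\RN)$. Hence it tends to $0$ at infinity, and averaging over unit balls gives $|\varphi|_\infty\le1+C(N)|\varphi|_{2^*}$. By the Sobolev inequality and interpolation,
\begin{equation}\label{eq:emb}
|\varphi|_s\le C(N)\big(1+|\nabla\varphi|_2\big)\qquad\text{for all }\varphi\in\X,\ s\in[2^*,\infty].
\end{equation}
This range of $s$ contains the conjugate exponent of every $m\in[1,2_*]$.

\begin{proof}[Proof of Theorem \ref{th:reg}]
Let $\rho_n\in C_c^\infty(\RN)$ be the mollification of $\rho\mathbf 1_{B_n}$ at scale $1/n$. Then $\rho_n\to\rho$ in $L^m(\RN)$, $|\rho_n|_m\le|\rho|_m$, and $|\rho_n|_{q,B_r}\le|\rho|_{q,B_{r+1}}$ for every $r>0$. Let $u_n:=u_{\rho_n}$ be the solution given by (a), and let $v_n:=\sqrt{1-|\nabla u_n|^2}$.

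\medskip
\textbf{Step 1:} there exists $\Lambda$, depending only on $N$ and $|\rho|_m$, such that
\begin{equation}\label{eq:energy}
|u_n|_\infty\le\Lambda,\qquad\int_\RN\frac{|\nabla u_n|^2}{v_n}\,dx\le\Lambda.
\end{equation}

Testing the equation of $u_n$ with $u_n$ and using \eqref{eq:emb}, we find
\[
|\nabla u_n|_2^2\le\int_\RN\frac{|\nabla u_n|^2}{v_n}\,dx=\int_\RN\rho_nu_n\,dx
\le C(N)|\rho|_m\big(1+|\nabla u_n|_2\big).
\]
This bounds $|\nabla u_n|_2$, hence the integral in \eqref{eq:energy}, and also $|u_n|_\infty$ by \eqref{eq:emb}.

\medskip
\textbf{Step 2:} for every $r>0$ there exists $\sigma>0$ such that $v_n\ge\sigma$ in $B_r$ for all $n$. If $\rho\in L^q(\RN)$, then $\sigma$ does not depend on $r$.

\smallskip
Choose $R\in(0,1]$ with $R^{1-N/q}|\rho|_{q,B_{r+2+2\Lambda}}\le\varepsilon$. If $\rho\in L^q(\RN)$, the same $R$ serves for all $r$. For $x_0\in B_r$, the set $K_R(x_0)$ associated with $u_n$ satisfies
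\[
B_R(x_0)\subset K_R(x_0)\subset B_{r+1+2\Lambda},
\]
because $|u_n|_\infty\le\Lambda$. So Theorem \ref{th:hom} applies to $u_n$. Since $1/v_n=v_n+|\nabla u_n|^2/v_n$, the mean of $1/v_n$ over $B_R(x_0)$ is at most $1+\Lambda/(\omega_NR^N)$. By \eqref{eq:hom} and Jensen's inequality,
\[
Cv_n^\gamma(x_0)\ge R^{-N}\int_{B_R(x_0)}v_n^{\gamma+1}\,dx
\ge\omega_N\Big(1+\frac\Lambda{\omega_NR^N}\Big)^{-\gamma-1}.
\]

\medskip
\textbf{Step 3:} the sequence $(u_n)$ is bounded in $W^{2,q}(B_r)$ for every $r>0$.

\smallskip
Let $a_n:=v_n^{-1}\mathrm{Id}+v_n^{-3}\nabla u_n\otimes\nabla u_n$, so that $\mathrm{Id}\le a_n\le v_n^{-3}\mathrm{Id}$. Differentiating the equation of $u_n$, and expanding it, we get respectively
\[
-\dv(a_n\nabla\partial_iu_n)=\partial_i\rho_n,\qquad-\tr(a_nD^2u_n)=\rho_n.
\]
By Step 2, on each ball these equations are elliptic uniformly in $n$. As $|\nabla u_n|\le1$, the first estimate in (c) bounds $\nabla u_n$, and hence $a_n$, in a H\"older space on each ball. The second estimate in (c) and Step 1 then prove the claim.

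\medskip
\textbf{Conclusion:} a subsequence of $(u_n)$ converges weakly in $D^{1,2}(\RN)$, weakly in $W^{2,q}_\loc(\RN)$ and, since $q>N$, in $C^1_\loc(\RN)$. Its limit $u$ lies in $\X\cap W^{2,q}_\loc(\RN)$. By Step 2, $u$ is strictly spacelike, and $|\nabla u|_\infty<1$ if $\rho\in L^q(\RN)$. Passing to the limit, we see that the identity in \eqref{eq:weak} holds for every Lipschitz function $\varphi$ with compact support. Moreover $|\nabla u|^2/v\in L^1(\RN)$, by \eqref{eq:energy} and Fatou's lemma.

Given $\varphi\in\X$, we test with the compactly supported function $\operatorname{sign}(\varphi)(|\varphi|-t)_+$ and let $t\to0^+$. Dominated convergence applies, because $\rho\varphi\in L^1(\RN)$ by \eqref{eq:emb} and
\[
\frac{|\nabla u||\nabla\varphi|}v\le|\nabla u||\nabla\varphi|+\frac{|\nabla u|^2}v\in L^1(\RN).
\]
Thus $u$ is a weak solution, and $u=u_\rho$ by (b). The $C^{1,1-N/q}_\loc$ regularity follows from Morrey's embedding.
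\end{proof}

\end{document}
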